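# A short proof of the interpretability chain between R and Q for weak concatenation theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murwanashyaka arranged ten weak theories of strings and numbers in a chain of interpretability degrees running from R to Q. We give a short proof of the whole chain. The two main equivalences come from one observation: the subalgebras in a definable family of sets have a definable intersection. This handles all instances of an axiom scheme at once and removes the intermediate theories of the original proof. We also prove the two end equivalences, which the original takes from an earlier paper.

## 1. The theorem

### The theories

Free variables in axioms are universally quantified. Robinson's $\mathsf Q$ has the axioms

- (Q1) $Sx=Sy\to x=y$; (Q2) $Sx\ne0$; (Q3) $x=0\lor\exists y\,(x=Sy)$;
- (Q4) $x+0=x$; (Q5) $x+Sy=S(x+y)$;
- (Q6) $x\cdot0=0$; (Q7) $x\cdot Sy=xy+x$.

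We write $n$ for the numeral $S^n0$, and $\le$ is a primitive symbol. The theories $\mathsf{IQ}$ and $\mathsf{IQ}^*$ replace Q3 by the respective schemes

$$\text{(Ord)}\quad x\le n\leftrightarrow\bigvee_{k\le n}x=k,\qquad\qquad\text{(Sum)}\quad x+y=n\to\bigvee_{k\le n}y=k.$$

The theory $\mathsf R$ consists of the addition and multiplication tables for numerals, the inequations between distinct numerals, the direction $\to$ of Ord, and the scheme $x\le n\lor n\le x$. These axioms imply all of Ord.

The language of strings has two constants $0,1$ (the *letters*), a product, and a binary relation $\preceq$. We use $a,b,d$ for letters. A *word* is a nonempty finite string of letters, and it is named by its left-bracketed product. An element of a model is *standard* if it is the value of a word. Consider the following axioms, where $\alpha$ ranges over words.

- (As) $(xy)z=x(yz)$.
- (Rt) $xa=ya\to x=y$, and $x0\ne y1$.
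- (Lt) $ax=ay\to x=y$, and $0x\ne1y$.
- (Pre) $x\preceq\alpha$ if and only if $x$ equals one of the prefixes of $\alpha$.
- (Sub) If $\alpha$ equals $x$, $ux$, $xv$ or $uxv$, then $x$ equals one of the subwords of $\alpha$.

Put $\mathsf{ID}=\text{As}+\text{Rt}+\text{Pre}$ and $\mathsf{ID}^*=\text{As}+\text{Rt}+\text{Sub}$. A bar over either name adds Lt. The theory $\mathsf{WD}$ consists of the multiplication table for words, the inequations between distinct words, and Pre. The theory $\mathsf D$ consists of As, Rt and

$$x\preceq a\leftrightarrow x=a,\qquad x\preceq ya\leftrightarrow(x=ya\lor x\preceq y).$$

Write $T\trianglelefteq T'$ if $T'$ interprets $T$, write $\equiv$ for mutual interpretability, and write $\lhd$ for the strict relation. As in [M2], interpretations are parameter-free and one-piece, and may be many-dimensional.

**Theorem** (Murwanashyaka [M2, Theorem 1]).

$$\mathsf R\equiv\mathsf{WD}\ \lhd\ \mathsf{ID}\equiv\mathsf{ID}^*\ \trianglelefteq\ \overline{\mathsf{ID}}\equiv\overline{\mathsf{ID}}^{\,*}\ \trianglelefteq\ \mathsf{IQ}\equiv\mathsf{IQ}^*\ \lhd\ \mathsf Q\equiv\mathsf D.$$

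### Previous work and what is new

The only earlier proof of this chain that I know is in [M2], which quotes $\mathsf R\equiv\mathsf{WD}$ and $\mathsf Q\equiv\mathsf D$ from [M1]. The link $\mathsf{WD}\trianglelefteq\mathsf R$ is reproved in [M2], and also follows from Visser's characterization of the theories interpretable in $\mathsf R$ [V1]. Visser [V2] has since developed the matrix coding of [M2] over $\mathsf{PA}^-$.

What is new here is the proof. The table compares it with the arXiv version of [M2].

| Step | In [M2] | Here |
|---|---|---|
| $\mathsf{ID}^*\trianglelefteq\mathsf{ID}$ | Four intermediate theories, two new relations, an eight-clause class, two rounds of shortening | One auxiliary set and one intersection, with no shortening |
| $\mathsf{IQ}^*\trianglelefteq\mathsf{IQ}$ | Two intermediate theories, a six-clause class, a redefined order, shortening | One intersection, shortening |
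| Semiring laws | Twelve clauses and five nested classes | Three sets, then textbook inductions; two laws are no longer needed |
| $\mathsf R\trianglelefteq\mathsf{WD}$, $\mathsf Q\trianglelefteq\mathsf D$ | Quoted | Proved with one definition of iteration |

Sections 2–5 replace the proof in [M2]. Section 6 replaces its appeal to [M1]. I keep from [M2] the use of the Nielsen–Markov matrices (see [V2] for their history), the easy directions of the starred equivalences, and the strictness arguments. Other borrowed ideas are credited where they occur.

Beyond basic logic, only two results are used without proof, both solely for $\mathsf Q\not\trianglelefteq\mathsf{IQ}$. They are that $\mathsf Q$ has no consistent decidable extension [TMR], and that the theory of the real field is decidable [T].

### The method

To prove $T\trianglelefteq T'$, we define a model of $T$ inside an arbitrary model $M$ of $T'$, using parameter-free formulas that do not depend on $M$. By completeness, these formulas give an interpretation. Standardness is used only in verifying the definitions, never in the formulas.

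Suppose a formula in $y,z$ defines a family of sets $X_z\subseteq M$. Fix finitely many constants and operations, and call a set *closed* if it contains those constants and is closed under those operations. Then

$$X_*=\{y:\ \forall z\,(X_z\text{ is closed}\to y\in X_z)\}\tag{1}$$

is definable without parameters, is closed, and lies in every closed $X_z$. We will therefore only need to examine $X_z$ for standard $z$.

## 2. Subwords from prefixes

**Lemma 1.** *In a model of As and Rt, suppose $u\beta=\alpha$, where $\alpha,\beta$ are words and $u$ is an element or is absent. Then the word $\beta$ is a suffix of the word $\alpha$. If $b$ is the first letter of $\beta$, then $ub$ equals a prefix of $\alpha$. In particular, distinct words have distinct values.*

*Proof.* For both letters $d$ we have $ddu\beta=dd\alpha$. Cancel the last letters of $\beta$ and $\alpha$ one at a time; by Rt they agree at each step. If $\alpha$ ran out before $\beta$, we would get $ddu\beta'=dd$ for a word $\beta'$ independent of $d$. This contradicts Rt when $d$ is not the last letter of $\beta'$.

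So $\alpha$ is the word $\gamma\beta$, with $\gamma$ possibly empty. Cancelling letters in $u\beta=\gamma\beta$ gives $ub=\gamma b$. Finally, two words with the same value are suffixes of each other. ∎

**Proposition 2.** $\mathsf{ID}\equiv\mathsf{ID}^*$ *and* $\overline{\mathsf{ID}}\equiv\overline{\mathsf{ID}}^{\,*}$.

*Proof.* In a starred theory, define $x\preceq y$ by $x=y\lor\exists z\,(xz=y)$. Then Sub and Lemma 1 give Pre.

Conversely, let $M\models\mathsf{ID}$. Call a set *supported* if each of its members is a letter or has the form $ub$ with $u$ in the set. Let $W$ be the union of all supported sets of the form $\{v:v\preceq w\}$. Then $W$ is definable and supported, and by Pre it contains every standard element. Moreover,

$$\text{if } y\in W\text{ and }xya\text{ is standard, then }y\text{ is standard.}\tag{2}$$

Indeed, a nonstandard $y\in W$ equals $ub$ for some nonstandard $u\in W$. By repetition, $y$ ends in arbitrarily long words. So does $xya$, which is then nonstandard by Lemma 1.

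Now put

$$X_z=\{y:\ \forall x\ \forall a\in\{0,1\}\ (xya\preceq z\to y\in W)\}.$$

*For standard $z$, the set $X_z$ contains the letters and is closed under products.* It contains the letters because $W\subseteq X_z$. Let $y,y'\in X_z$ and $xyy'a\preceq z$, so that $xyy'a$ is a standard prefix of $z$. Then $y'\in W$, and $y'$ is standard by (2). Let $b$ be its first letter. By Lemma 1, $xyb$ is also a standard prefix of $z$. Hence $y\in W$, and $y$ is standard by (2). Thus $yy'$ is standard and lies in $W$, as required.

Form $X_*$ as in (1), for the letters and the product. It satisfies the universal axioms As and Rt, and also Lt if $M$ does. Taking $z=xya$ and using (2), we obtain

$$\text{if } y\in X_*\text{ and }xya\text{ is standard, then }y\text{ is standard.}\tag{3}$$

Suppose $x,y\in X_*$ and $xy$ is standard. Applying (3) to $xy0$ shows that $y$ is standard. By Lemma 1, $xb$ is standard for some letter $b$. Applying (3) to $0xb$ shows that $x$ is standard.

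So within $X_*$, all factors of a standard element are standard. Since distinct words have distinct values, Sub holds in $X_*$. ∎

## 3. Arithmetic without Q3

A set is *inductive* if it contains $0$ and is closed under $S$. A *subalgebra* is an inductive set closed under addition and multiplication. Universal axioms, including Ord, pass to subalgebras. The next lemma is a form of Solovay's shortening method; compare [N] and [HP, §V.5].

**Lemma 3.** *In a model of Q4–Q7, every definable inductive set $X$ contains a definable subalgebra in which $0+x=x$, both operations are associative, and $x(y+z)=xy+xz$.*

*Proof.* Define

$$\begin{aligned}
A&=\{u:\ 0+u=u,\quad X+u\subseteq X,\quad\forall x,y\ \ (x+y)+u=x+(y+u)\},\\
B&=\{u\in A:\ Au\subseteq A,\quad\forall x\in A\ \forall y\ \ x(y+u)=xy+xu\},\\
C&=\{u\in B:\ Bu\subseteq B,\quad\forall x\in A\ \forall y\in B\ \ (xy)u=x(yu)\}.
\end{aligned}$$

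Then $C\subseteq B\subseteq A\subseteq X$. We have $x+1=Sx$ for all $x$, and $x\cdot1=0+x=x$ for $x\in A$. With Q4–Q7, this puts $0$ and $1$ in all three sets. It remains to check closure.

If $u,v\in A$, then $x+(u+v)=(x+u)+v$ for all $x$. This gives the first two conditions for $u+v\in A$. The third is

$$(x+y)+(u+v)=(x+(y+u))+v=x+(y+(u+v)).$$

If $u,v\in B$, then $u+v\in B$. Indeed, for $x\in A$ we have $x(u+v)=xu+xv\in A$ and

$$x(y+(u+v))=x((y+u)+v)=(xy+xu)+xv=xy+x(u+v).$$

If $u,v\in C$, then $u+v$ and $uv$ lie in $B$. For $x\in A$ and $y\in B$ we have $y(u+v)=yu+yv\in B$ and $y(uv)=(yu)v\in B$. Also

$$\begin{aligned}
(xy)(u+v)&=x(yu)+x(yv)=x(yu+yv)=x(y(u+v)),\\
(xy)(uv)&=((xy)u)v=(x(yu))v=x((yu)v)=x(y(uv)).
\end{aligned}$$

So $C$ is a subalgebra, and it satisfies the stated laws by definition. ∎

**Proposition 4.** $\mathsf{IQ}\equiv\mathsf{IQ}^*$.

*Proof.* In $\mathsf{IQ}^*$, defining $x\le y$ by $\exists z\,(z+x=y)$ gives Ord. Conversely, in a model of $\mathsf{IQ}$ put

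$$X_z=\{y:\ \forall x\,(x+y\le z\to y\le z)\}.$$

For each numeral $n$, the set $X_n$ is inductive. It contains $0$ by Ord. Suppose $y\in X_n$ and $x+Sy\le n$. Then $S(x+y)$ is a numeral $k\le n$, so $x+y=k-1\le n$ by Q1 and Q2. Hence $y\le n$, and $y$ is a numeral $m$. Now $S^{m+1}x=k$ forces $m+1\le k$, so $Sy\le n$.

Form $X_*$ as in (1), for $0$ and $S$, and take a subalgebra inside it by Lemma 3. There $x+y=n$ implies $y\le n$, so Ord gives Sum. ∎

Call a commutative semiring *good* if addition is cancellative and $x+1\ne0$ for all $x$.

**Lemma 5.** *Every model of Q1, Q2 and Q4–Q7 has a definable subalgebra that is a good semiring.*

*Proof.* Lemma 3 lets us prove universal laws by induction. If the set of $u$ satisfying a law for all values of its other variables is inductive, pass to a subalgebra inside that set. The new law holds there, and the earlier universal laws persist.

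Start with the laws in Lemma 3, and add the following six in order. Each base case is immediate from the axioms and the preceding laws.

| Law | Step from $u$ to $Su$ |
|---|---|
| $Sx+u=S(x+u)$ | $Sx+Su=SS(x+u)=S(x+Su)$ |
| $x+u=u+x$ | $x+Su=S(u+x)=Su+x$ |
| $x+u=y+u\to x=y$ | Q5 and Q1 |
| $0\cdot u=0$ | $0\cdot Su=0\cdot u+0=0$ |
| $Sx\cdot u=xu+u$ | $Sx\cdot Su=xu+u+x+1=x\cdot Su+Su$ |
| $xu=ux$ | $x\cdot Su=ux+x=Su\cdot x$ |

Together with Q2, these laws give a good semiring. ∎

## 4. Strings as matrices

Over a good semiring $P$, let $G$ be the set of $2\times2$ matrices whose upper left entry has the form $t+1$. It is a monoid under matrix multiplication. Interpret the letters as

$$L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad U=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

**Lemma 6.** *$G$ satisfies As, Rt and Lt.*

*Proof.* Matrix multiplication over a semiring is associative. Right multiplication by a letter adds one column to the other, so it is injective.

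Suppose $XL=YU$, where $X$ and $Y$ have first rows $(p,q)$ and $(p',q')$. Then $p+q=p'$ and $q=p'+q'$. Hence $p+q'=0$, which is impossible because $p$ has the form $t+1$. This proves Rt.

Transposition preserves $G$, reverses products and exchanges the letters. So Lt follows from Rt. ∎

Call $P$ *discrete* if every nonzero element has the form $t+1$ and, of any two elements, one is a summand of the other. Then $P$ is the nonnegative part of its ring of differences, which is ordered with nothing between $0$ and $1$. The matrices over $P$ of determinant $1$ form a submonoid $H$ of $G$. Until Section 6 we need this only for $P=\mathbb N$.

**Lemma 7.** *If $P$ is discrete, then $H\setminus\{I\}=HL\cup HU$.*

*Proof.* Adding one column to the other preserves the determinant. So a matrix $\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)\in H$ lies in $HL\cup HU$ exactly when one column dominates the other entrywise. This fails for $I$.

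Whenever it fails, either $p<q$ and $s<r$, or $p>q$ and $s>r$. The first case contradicts $ps=qr+1$. In the second, $qr+1=ps\ge(q+1)(r+1)$, which forces $q=r=0$ and $p=s=1$. ∎

By induction on the sum of the entries, every matrix in $H\setminus\{I\}$ over $\mathbb N$ is the value of a word. The word is unique by Lemmas 6 and 1.

**Proposition 8.** $\overline{\mathsf{ID}}\trianglelefteq\mathsf{IQ}$ *and* $\mathsf{WD}\trianglelefteq\mathsf R$.

*Proof.* In $\mathsf{IQ}$, use $G$ over the semiring of Lemma 5. In $\mathsf R$, use all $2\times2$ matrices; those with numeral entries multiply and are distinguished exactly as over $\mathbb N$. In both cases only Pre remains.

Let $X\preceq Y$ say that $X\ne I$ and there is a matrix $Z$ such that:

- $XZ=Y$;
- $X$ and $Z$ both satisfy the determinant equation $ps=qr+1$;
- every entry of $X$ and $Z$ is $\le$ the sum of the entries of $Y$.

Let $Y$ be the value of a word $\alpha$. If $X\preceq Y$, then Ord makes $X$ and $Z$ matrices over $\mathbb N$. By unique factorization, $X$ is the value of a prefix of $\alpha$. Conversely, every prefix satisfies the definition, since multiplying by a letter on either side never decreases an entry. ∎

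## 5. The inclusions and strictness

Clearly $\overline{\mathsf{ID}}$ extends $\mathsf{ID}$. By As and Lemma 1, $\mathsf{ID}$ proves $\mathsf{WD}$. Also $\mathsf Q$ proves Sum, by external induction on $n$: if $x+y=n$ and $y\ne0$, then $y=Sy'$, $n>0$ and $x+y'=n-1$. So $\mathsf Q$ extends $\mathsf{IQ}^*$.

For strictness, note that interpreting finitely many axioms uses only finitely many axioms of the interpreting theory.

Every finite part of $\mathsf{WD}$ has a finite model. Take the words up to a sufficiently large length, with their prefix relation, and one absorbing element for all longer products. Every model of As and Rt is infinite by Lemma 1, so none is interpretable in a finite structure. Hence $\mathsf{ID}\not\trianglelefteq\mathsf{WD}$.

Every finite part of $\mathsf{IQ}$ holds in the nonnegative reals with $Sx=x+1$, if $\le$ is read as the finite order relation on $\{0,\dots,n\}$ for sufficiently large $n$. This structure is definable in the real field, so every structure it interprets has a decidable theory. Hence $\mathsf Q\not\trianglelefteq\mathsf{IQ}$.

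## 6. The ends of the chain

It remains to prove three interpretations first obtained in [M1].

**Proposition 9.** $\mathsf D\trianglelefteq\mathsf Q$.

*Proof.* Let $M\models\mathsf Q$, and let $P$ be a definable subalgebra that is a good semiring (Lemma 5).

*Every definable inductive $X\subseteq P$ contains a definable subsemiring closed under taking summands in $P$.* To see this, consider

$$\{u\in P:\ \forall v,w\in M\ (w+v=u\to v\in X)\}.$$

This set is inductive. Indeed, a nonzero $v$ is $Sv'$ by Q3; then $w+v\ne0$, and $w+v=Su$ implies $w+v'=u$. Take a subalgebra $C$ inside this set. The summands in $P$ of elements of $C$ lie in $X$, and they form the required subsemiring.

Apply this to $X=\{0\}\cup\{Sx:x\in P\}$ to get a good semiring satisfying Q3. Take that semiring as the new $M$ and $P$, and compare its elements by the summand relation. The elements comparable with every element form an inductive set, since $v=u+t$ with $t\ne0$ makes $Su$ a summand of $v$. A second application therefore gives a discrete semiring.

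Over this semiring, take the domain $H\setminus\{I\}$. It is closed under products by Lemma 7 and satisfies As and Rt by Lemma 6. Define $X\preceq Y$ by $\exists Z\in H\,(XZ=Y)$. For $Y\in H$ and a letter $a$, applying Lemma 7 to $Z$ and then Rt gives

$$X\preceq Ya\iff X=Ya\ \text{ or }\ X\preceq Y.$$

By Lemma 7, $X\preceq I$ fails for $X\ne I$. So the case $Y=I$ gives $X\preceq a\leftrightarrow X=a$. ∎

For the last two interpretations we list pairs with separators, an idea going back to Quine [Qu]. We send undefined values to an absorbing element, a device I recall from the work of Hájek and Švejdar on arithmetic with partial operations (see [Š]).

**Proposition 10.** $\mathsf Q\trianglelefteq\mathsf D$ *and* $\mathsf R\trianglelefteq\mathsf{WD}$.

*Proof.* Work in a model $M$ of either string theory. Put $\infty=00$, $S\infty=\infty$, and $Sx=x1$ for $x\ne\infty$. The numerals are now $0,01,011,\dots$.

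In each case we will specify a definable family of binary relations. Given an element $s$ and a definable function $f$, call a relation $E$ in the family a *table* if

$$E(0,j)\to j=s,\qquad E(i1,j)\land i\preceq i1\to\exists k\,\big(E(i,k)\land j=f(k)\big).$$

Let $V(y)$ be the set of $j$ such that some table contains $(y,j)$. Put $f^y(s)=j$ if $s\ne\infty$, $V(y)=\{j\}$, and $V(i)$ has at most one element for each $i\preceq y$. In all other cases put $f^y(s)=\infty$. Define

$$x+y=S^y(x),\qquad x\times y=(z\mapsto z+x)^y(0).$$

**The case $M\models\mathsf D$.** For a definable set $X$ containing $0$ and closed under $i\mapsto i1$, put

$$X^\downarrow=\big\{y:\ y\preceq y\ \land\ \forall i\preceq y\ \big[i\in X\land\big(i=0\lor\exists j\,(j\preceq j\land i=j1)\big)\big]\big\}.$$

By the prefix axioms, this subset of $X$ contains $0$ and is closed under $i\mapsto i1$. Each of its nonzero members is $j1$ for some $j\in X^\downarrow$.

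Take $X$ to be the set of $i$ such that, for all $u,v\in M$ and $i'\in M^\downarrow$,

$$\text{(a)}\quad ui=vi'\to u=v\land i=i',\qquad\qquad\text{(b)}\quad v00\preceq u1i\leftrightarrow v00\preceq u.$$

Both conditions hold at $0$ and pass from $i$ to $i1$. For (a), write $i'$ as $0$ or as $j1$ with $j\in M^\downarrow$, and use Rt. For (b), use the prefix axioms and the fact that $v00$ has neither of the forms $w1$ and $w10$.

Put $N=X^\downarrow\subseteq M^\downarrow$. By Rt and Lemma 1, $\infty\notin N$ and $N\cup\{\infty\}$ satisfies Q1–Q3. Our family of relations is

$$E_r(i,j)\iff i,j\in N\ \land\ \exists u\ (u\,1i\,1j\,100\preceq r).$$

By Lemma 1, $E_1$ is empty. For $i,j\in N$ and $r'=r\,1i\,1j\,100$, we have

$$E_{r'}=E_r\cup\{(i,j)\}.\tag{4}$$

Indeed, (b) applied to $0$, $j$ and $i$ shows that $v00\preceq r'$ holds exactly when $v00=r'$ or $v00\preceq r$. By (a) and Rt, the element $r'$ determines its final pair $(i,j)$.

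So we can start a table with $(0,s)$, and extend a table containing $(y,k)$ by $(y1,f(k))$ whenever $f(k)\in N$. For $s,y\in N$, this gives

$$V(0)=\{s\},\qquad V(y1)=f[V(y)]\cap N.\tag{5}$$

Suppose $f$ maps $N\cup\{\infty\}$ into itself and fixes $\infty$. We claim that on this domain

$$f^0(s)=s,\qquad f^{Sy}(s)=f(f^y(s)).$$

The first equation is immediate. In the second, both sides are $\infty$ if $s$ or $y$ is $\infty$, or if some $i\preceq y$ has $|V(i)|>1$. Otherwise $V(y)$ is empty or a singleton, and (5) gives the equation. The claim applies to $S$ and then to $z\mapsto z+x$, which proves Q4–Q7.

**The case $M\models\mathsf{WD}$.** Use the whole domain, bracket products to the left, and take the family

$$E_{r,t}(i,j)\iff i\preceq t\ \land\ j\preceq t\ \land\ \exists u\preceq r\ (u\,1i\,1j\,100\preceq r).$$

For standard $r,t$, the axioms of $\mathsf{WD}$ make this the same relation as in the standard model of strings. By (4) in that model, every finite relation on numerals belongs to the family: take $t$ to be a large numeral.

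Let $s$ be a numeral and let $f$ map numerals to numerals. The graph of any finite initial part of the sequence $s,f(s),f(f(s)),\dots$ is a table. Here the condition $i\preceq i1$ ensures that $i$ is a numeral when $i1$ is. By external induction, no table gives a different value at a numeral. So $f^n(s)$ is the true iterate, and $+$ and $\times$ are correct on numerals. Distinct numerals are distinct words.

For the order we use a version of Cobham's trick (see [JS]). Call $y$ *regular* if $0\preceq y$ and $\forall x\,(x\preceq y\land x\ne y\to x1\preceq y)$. Define

$$x\le y\iff(y\text{ is regular}\to x\preceq y).$$

Numerals are regular, so Pre gives Ord. Suppose that $y\le n$ fails. If $y$ is not regular, then $n\le y$ by definition. If $y$ is regular, it differs from all numerals up to $n$, so we obtain successively $0\preceq y$, $01\preceq y$, …, $n\preceq y$. Thus $n\le y$ in both cases, and all axioms of $\mathsf R$ hold. ∎

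Propositions 2, 4, 8, 9 and 10, together with Section 5, prove the theorem.
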